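\documentclass[12pt]{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\Cu}{Cu}
\DeclareMathOperator{\PZ}{PZ}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Cs}{{$C^*$-algebra}}
\newcommand{\ep}{\varepsilon}

\newtheorem{lem}{Lemma}[section]
\newtheorem{theor}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{defi}[lem]{Definition}
\theoremstyle{definition}
\newtheorem{pargr}[lem]{}
\newtheorem{rema}[lem]{Remark}

\begin{document}

\title[Traces and comparison of support projections]{Traces and comparison of support projections: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ortega, R\o rdam and Thiel that the lower semicontinuous traces on a \Cs{} determine Murray--von Neumann comparison of support projections in its bidual. The proof does not extend traces to the bidual, and it does not use the cardinal-valued dimension theory of von Neumann algebras. It also shows that the separability hypothesis in the theorem can be dropped.
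\end{abstract}

\maketitle

\section{Introduction}

\noindent
A positive element $a$ in a \Cs{} $A$ has a support projection $p_a$ in the bidual $A^{**}$, and it has a rank $d_\tau(a)$ with respect to each lower semicontinuous tracial weight $\tau$ on $A$. Ortega, R\o rdam and Thiel proved in \cite[Theorem 5.8]{ORT} that, when $A$ is separable, $p_a$ is Murray--von Neumann subequivalent to $p_b$ if and only if $d_\tau(a)\le d_\tau(b)$ for all $\tau$, and that the same holds with equivalence and equality.

Their proof passes through two general results. The first extends every lower semicontinuous tracial weight on $A$ to a normal tracial weight on $A^{**}$. It rests on the extension theory of Combes, \cite{Comb}, together with a reduction to densely defined weights and a proof that the extension is tracial. The second says that normal tracial weights determine the comparison of all projections in $A^{**}$. It rests on Tomiyama's decomposition into homogeneous projections, \cite{Tom}, and on a bound for the cardinals in that decomposition, which is where separability is used.

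We show that neither result is needed. In one direction, the set of positive elements of trace at most $d_\tau(b)$ is convex and norm closed, and hence weakly closed. Kaplansky's density theorem then gives the rank inequality without ever evaluating $\tau$ outside $A$. In the other direction, we match $p_a$ with $p_b$ as far as possible. Over the central support of what remains of $p_a$, the rank inequalities force $p_b$ to be properly infinite. They also force $a$ to lie in the closed ideal generated by $b$, and one explicit series then moves this part of $p_a$ under $p_b$. The argument works for every \Cs. We are not aware of an earlier proof that avoids the two results above, or of the non-separable statement.

Several ingredients are borrowed. The use of general comparison, of proper infiniteness, and of traces induced from a finite corner is already present in \cite[Proposition 5.7]{ORT}. Passing from weak to norm approximation by convexity is a familiar device. Robert, in the proof of \cite[Theorem 1]{Rob}, detects membership of an ideal by a trace with values $0$ and $\infty$, as we do. Our last step is a variant of the classical absorption of countably decomposable projections by properly infinite ones, \cite[Theorem 6.3.4]{KadRing}, in which the countability comes from norm approximation in $A$.

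The theorem is proved in Section \ref{sec:traces}. For completeness, the independent Section \ref{sec:cuntz} gives a direct proof of the corresponding statement for Cuntz comparison.

\section{Traces and support projections}\label{sec:prelim}

\noindent
We fix the notation and list the textbook facts that will be used. No \Cs{} is assumed to be separable or unital.

\begin{pargr}[Tracial weights]\label{par:weights}
A \emph{tracial weight} on $A$ is an additive, positively homogeneous map $\tau\colon A^+\to[0,\infty]$ with $\tau(x^*x)=\tau(xx^*)$ for all $x\in A$. It preserves order, so for $c\in A^+$ and every contraction $y\in A$,
\begin{equation}\label{eq:contraction}
\tau(y^*cy)=\tau(c^{1/2}yy^*c^{1/2})\le\tau(c).
\end{equation}
As in \cite{ORT}, let $T(A)$ consist of the tracial weights that preserve limits of norm-convergent increasing sequences.

It is well known that such weights are lower semicontinuous in the usual sense. Indeed, let $c,c'\in A^+$ satisfy $\|c-c'\|\le\ep$. Put $h=g(c)$, where $g(t)=((t-2\ep)/(t-\ep))^{1/2}$ for $t\ge2\ep$ and $g(t)=0$ otherwise. Then $(c-2\ep)_+=h(c-\ep)h\le hc'h$, so $\tau((c-2\ep)_+)\le\tau(c')$ by \eqref{eq:contraction}. The left-hand side tends to $\tau(c)$ as $\ep\to0$.
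\end{pargr}

\begin{defi}[Tracial comparison]
Put $f_\ep(t)=\min\{t/\ep,1\}$. For $\tau\in T(A)$ and $a\in A^+$, put $d_\tau(a)=\sup_{\ep>0}\tau(f_\ep(a))$. We write $a\precsim_{\tr}b$ if $d_\tau(a)\le d_\tau(b)$ for every $\tau\in T(A)$, and $a\sim_{\tr}b$ if equality holds for every $\tau\in T(A)$.
\end{defi}

\begin{pargr}[Support projections]
We let $A^{**}$ act in the universal representation of $A$. The elements $f_\ep(a)$ increase strongly to the support projection $p_a$ as $\ep\to0$. A weight on a von Neumann algebra is \emph{normal} if it preserves suprema of bounded increasing nets. Hence a normal tracial weight $\omega$ on $A^{**}$ restricts to an element $\tau$ of $T(A)$, and $d_\tau(a)=\omega(p_a)$. In particular,
\begin{equation}\label{eq:restriction}
a\precsim_{\tr}b\implies\omega(p_a)\le\omega(p_b).
\end{equation}
\end{pargr}

\begin{pargr}[Von Neumann algebras]\label{par:vN}
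For projections in a von Neumann algebra $M$, the symbols $\sim$ and $\precsim$ refer to Murray--von Neumann comparison. We write $c_e$ for the central support of a projection $e$. If $f$ is a projection with $fc_e\ne0$, then $fMe\neq0$, so by polar decomposition $fMe$ and $eMf$ contain non-zero partial isometries. We quote three further facts from \cite{KadRing}.
\begin{enumerate}
\item[(a)] The unit ball of $A$ is strongly dense in the unit ball of $A^{**}$ (Kaplansky's density theorem, 5.3.5).
\item[(b)] If $p\precsim q$ and $q\precsim p$, then $p\sim q$ (6.2.4).
\item[(c)] A von Neumann algebra without a normal tracial state contains a sequence of isometries with mutually orthogonal ranges. (It has no non-zero finite summand by 8.2.8, so it is properly infinite by 6.3.7, and the halving lemma 6.3.3 applies.)
\end{enumerate}
\end{pargr}

\section{Comparison of support projections by traces}\label{sec:traces}

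\noindent
We begin with the implication that leads from the bidual back to the \Cs.

\begin{prop}\label{prop:forward}
Let $a$ and $b$ be positive elements in a \Cs{} $A$. If $p_a\precsim p_b$ in $A^{**}$, then $a\precsim_{\tr}b$.
\end{prop}

\begin{proof}
Fix $\tau\in T(A)$, and let $\overline K$ be the weak$^*$ closure in $A^{**}$ of
$$K=\{c\in A^+:\tau(c)\le d_\tau(b)\}.$$
Since $K$ is convex and norm closed, the Hahn--Banach theorem gives $\overline K\cap A=K$.

By \eqref{eq:contraction}, $y^*f_\delta(b)y\in K$ for every contraction $y\in A$ and every $\delta>0$. Letting $\delta\to0$ gives $y^*p_by\in\overline K$. On the unit ball of $A^{**}$ the map $y\mapsto y^*p_by$ is continuous from the strong to the weak$^*$ topology. By \ref{par:vN}(a), therefore, $y^*p_by\in\overline K$ for every contraction $y\in A^{**}$.

Choose $v\in A^{**}$ with $v^*v=p_a$ and $vv^*\le p_b$, and take $y=vf_\ep(a)^{1/2}$. Then $f_\ep(a)=y^*p_by\in\overline K\cap A=K$ for every $\ep>0$. Thus $d_\tau(a)\le d_\tau(b)$.
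\end{proof}

\noindent
The converse uses the following classical lemma, whose proof we include.

\begin{lem}\label{lem:corner}
Let $e$ be a projection in a von Neumann algebra $M$.
\begin{enumerate}
\item[(i)] A normal tracial weight on $M$ that vanishes on $e$ also vanishes on $c_e$.
\item[(ii)] If $eMe$ has a normal tracial state, then $M$ has a normal tracial weight $\omega$ with $\omega(e)=1$.
\end{enumerate}
\end{lem}

\begin{proof}
Take a maximal family $\{v_i\}$ of non-zero partial isometries in $eM$ with mutually orthogonal initial projections. By maximality, $\sum_iv_i^*v_i=c_e$.

(i): If $\omega(e)=0$, then $\omega(c_e)=\sum_i\omega(v_iv_i^*)=0$, because $v_iv_i^*\le e$.

(ii): Let $\sigma$ be a normal tracial state on $eMe$, and define a normal weight on $M$ by $\omega(x)=\sum_i\sigma(v_ixv_i^*)$. For $x\in M$, the elements $x_{ij}=v_ixv_j^*$ lie in $eMe$, and
$$\omega(x^*x)=\sum_{i,j}\sigma(x_{ij}^*x_{ij})=\sum_{i,j}\sigma(x_{ij}x_{ij}^*)=\omega(xx^*).$$
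Since $v_ie\in eMe$, we also have $\omega(e)=\sum_i\sigma(ev_i^*v_ie)=\sigma(e)=1$.
\end{proof}

\begin{theor}\label{thm:main}
For positive elements $a$ and $b$ in an arbitrary \Cs{} $A$,
$$p_a\precsim p_b\iff a\precsim_{\tr}b,\qquad\quad p_a\sim p_b\iff a\sim_{\tr}b.$$
\end{theor}

\begin{proof}
By Proposition \ref{prop:forward} and \ref{par:vN}(b), it remains to show that $a\precsim_{\tr}b$ implies $p_a\precsim p_b$. Write $M=A^{**}$, $p=p_a$ and $q=p_b$.

As in the usual proof of the comparison theorem, let $v$ be the sum of a maximal family of non-zero partial isometries in $qMp$ with orthogonal initial projections and orthogonal final projections. Put $r=p-v^*v$ and $z=c_r$. Maximality gives $z(q-vv^*)=0$, so
$$zq\sim zp-r,\qquad (1-z)p=(1-z)v^*v\precsim(1-z)q.$$
It is thus enough to prove that $zp\precsim e$, where $e=zq$.

We claim that $eMe$ has no normal tracial state. Otherwise Lemma \ref{lem:corner}(ii) gives a normal tracial weight $\omega$ on $M$ with $\omega(e)=1$. Applying \eqref{eq:restriction} to the weight $x\mapsto\omega(zx)$, we get
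$$1+\omega(r)=\omega(zp)\le\omega(zq)=1.$$
Hence $\omega(r)=0$, and so $\omega(z)=0$ by Lemma \ref{lem:corner}(i). This is impossible, since $e\le z$. By \ref{par:vN}(c) there are now $s_1,s_2,\dots\in eMe$ with $s_m^*s_n=\delta_{mn}e$. (If $e=0$, take $s_n=0$.)

Let $I$ be the closed ideal of $A$ generated by $b$. The weight $\tau$ that is $0$ on $I^+$ and $\infty$ elsewhere belongs to $T(A)$, and $d_\tau(a)\le d_\tau(b)=0$. Thus $f_\ep(a)\in I$ for all $\ep>0$, whence $a\in I$. Consequently there are contractions $x_1,x_2,\dots\in A$ such that $a$ lies in the closed linear span of $\bigcup_nAbx_n$. Put
$$y=\sum_{n=1}^\infty2^{-n}s_nbx_n\in eM,$$
and let $u$ be the partial isometry in the polar decomposition of $y$. Since $s_n^*y=2^{-n}zbx_n$, we have $zbx_n(1-u^*u)=0$ for all $n$. As $z$ is central, it follows that $za(1-u^*u)=0$. Therefore
$$zp\le u^*u\sim uu^*\le e,$$
which completes the proof.
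\end{proof}

\section{Cuntz comparison of support projections}\label{sec:cuntz}

\noindent
For $a,b\in A^+$, Cuntz subequivalence $a\precsim b$ means that $a$ is a norm limit of elements $x_n^*bx_n$ with $x_n\in A$. It is translated into a relation between open projections in \cite[Proposition 4.13]{ORT}, by way of the Hilbert module picture of Coward, Elliott and Ivanescu, \cite{CEI}. The modules can be left out. The argument below is the standard use of R\o rdam's lemma and polar decomposition (compare \cite[Lemma 3.1]{BTZ}), and we claim no novelty for the method.

\begin{pargr}[Open projections]
A projection $p\in A^{**}$ is \emph{open} if it is the strong limit of an increasing net in $A^+$. Put $A_p=A\cap pA^{**}p$, and $A_a=A_{p_a}=\overline{aAa}$. Let $p$ and $q$ be open.

Following Peligrad and Zsid\'o, \cite{PZ}, write $p\sim_{\PZ}q$ if some $v\in A^{**}$ satisfies $v^*v=p$, $vv^*=q$, $vA_p\subseteq A$ and $v^*A_q\subseteq A$. Write $p\Subset q$ if $ph=p$ for some positive contraction $h\in A_q$. (In \cite{ORT} the closure of $p$ is used here. This makes no difference, because the spectral projection of $h$ at $1$ is closed.) Finally, write $p\precsim_{\Cu}q$ if for each open $p'\Subset p$ there is an open $q'\Subset q$ with $p'\sim_{\PZ}q'$.
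\end{pargr}

\noindent
We use these standard facts, see \cite[Proposition 2.4]{Ror} and \cite[Section 2]{KirRor}. The relation $\precsim$ is transitive, $x^*x\precsim xx^*$ for $x\in A$, and $c\precsim b$ for $c\in A_b^+$. Moreover, $a\precsim b$ if and only if $(a-\ep)_+\precsim b$ for all $\ep>0$, and in that case each $(a-\ep)_+$ equals $y^*(b-\delta)_+y$ for some $y\in A$ and $\delta>0$.

\begin{prop}\label{prop:cuntz}
For positive elements $a$ and $b$ in a \Cs{} $A$, we have $a\precsim b$ if and only if $p_a\precsim_{\Cu}p_b$.
\end{prop}

\begin{proof}
Suppose that $p_a\precsim_{\Cu}p_b$, and let $\ep>0$. The element $f_\ep(a)$ shows that $p'=p_{(a-\ep)_+}\Subset p_a$. Hence there is $v\in A^{**}$ with $v^*v=p'$, $vv^*\le p_b$ and $vA_{p'}\subseteq A$. Then $x=v(a-\ep)_+^{1/2}$ lies in $A$ and $xx^*\in A_b$. So $(a-\ep)_+=x^*x\precsim b$, and thus $a\precsim b$.

Suppose that $a\precsim b$, and let $p'$ be open with $p'h=p'$ for a positive contraction $h\in A_a$. Since $h\precsim b$, we can write $(h-1/2)_+=x^*x$ with $x=(b-\delta)_+^{1/2}y$, where $y\in A$ and $\delta>0$. Note that $p'\le p_{x^*x}$. Let $x=v|x|$ be the polar decomposition. From $v|x|=x$ and $v^*|x^*|=x^*$ we get $vA_{x^*x}\subseteq A$ and $v^*A_{xx^*}\subseteq A$. It follows that $vA_{p'}v^*\subseteq A$, so $q'=vp'v^*$ is open, and that $vp'$ implements $p'\sim_{\PZ}q'$. Finally $q'\le p_{(b-\delta)_+}$, so $q'f_\delta(b)=q'$ and $q'\Subset p_b$.
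\end{proof}

\section{Summary and remarks}

\noindent
Since the functions $d_\tau$ preserve Cuntz subequivalence, Theorem \ref{thm:main} and Proposition \ref{prop:cuntz} give the following diagram for positive elements in any \Cs:
$$
\begin{array}{ccc}
a\precsim b&\Longleftrightarrow&p_a\precsim_{\Cu}p_b\\[3pt]
\Downarrow&&\Downarrow\\[3pt]
a\precsim_{\tr}b&\Longleftrightarrow&p_a\precsim p_b.
\end{array}
$$
The same diagram holds for the associated equivalence relations. The lower row and the right-hand vertical implication were obtained in \cite{ORT} for separable algebras.

\begin{rema}
Without separability, normal tracial weights no longer determine the comparison of all projections in $A^{**}$, or even of all open ones. Let $A$ be the compact operators on a non-separable Hilbert space $H$, so that $A^{**}=B(H)$ and every projection is open. Let $q$ have countably infinite rank. A normal tracial weight on $B(H)$ is determined by its value on a rank one projection, so it takes the same value on $1$ and on $q$. Nevertheless $1\not\precsim q$. Thus the intermediate statement used in \cite{ORT} fails for this algebra, while Theorem \ref{thm:main} holds. What the proof needs is only that the single element $a$ is approximated using countably many of the elements $bx$, $x\in A$.
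\end{rema}

\end{document}
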